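\documentclass[prd,aps,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}

\begin{document}

\title{Right-Handed Quark Mixing Beyond Tree Level in the Minimal\\
Left-Right Symmetric Model and the CKM-Induced Strong CP Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the minimal left-right symmetric model, parity fixes the right-handed quark mixing matrix in terms of the quark masses, the CKM matrix and a spontaneous CP phase. The known solutions hold at tree level, whereas loops of the heavy Higgs doublet can change the down-quark mass matrix by an amount comparable to $m_b$. We determine the mixing matrix at one loop, for arbitrary spontaneous phase, vev ratio $\tan\beta$ and Higgs potential. It is given by the exact tree-level solution evaluated at the scale $\mu_*=e^{-7/12}M_H$, with renormalized vacuum angles and a calculable shift of the quark masses. The corrections enhanced by $m_t/m_b$ or $1/\cos2\beta$ drop out. For $M_H=25$--$100$ TeV the right-handed 2-3 mixing exceeds the measured $|V_{cb}|$ by 3--4\%, some forty times the largest tree-level difference. We also show that the CKM phase induces a strong CP phase at two loops, earlier than had been expected. This term is obtained in closed form, does not decouple, and has magnitude $(2.4\text{--}3.9)\times10^{-11}\sin2\beta/\cos^22\beta$.
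\end{abstract}
\maketitle

\section{Introduction}

Among the extensions of the Standard Model (SM), the left-right symmetric model (LRSM) is distinguished by its explanation of parity violation as a property of the vacuum \cite{lr}. Its minimal version also produces neutrino masses through the seesaw mechanism, and it is predictive in the quark sector. Parity makes the Yukawa couplings hermitian, and the right-handed mixing matrix $V_R$ can then be calculated. The low-energy limits on the right-handed scale rely on this calculation.

The problem has been solved in stages. After the numerical study of Kiers et al.~\cite{kiers}, Zhang, An, Ji and Mohapatra \cite{zajm} found an analytic solution for a small ratio $\tan\beta$ of the bidoublet vacuum expectation values (vev's). They derived from it the limits $M_{W_R}>2.5$--$4$ TeV and $M_H>25$ TeV, where $M_H$ is the mass of the second Higgs doublet. The solution was extended to large $\tan\beta$ in Ref.~\cite{mnns}. Senjanovi\'c and Tello \cite{st} then derived the exact equation for $V_R$ and solved it as a series in $\epsilon=\sin\alpha\tan2\beta$, where $\alpha$ is the spontaneous CP phase. Later work treated soft parity breaking \cite{soft} and Dirac leptons \cite{tello}. Detailed analyses of the data now give $M_{W_R}\gtrsim5.5$ TeV with an axion and $17$ TeV without one \cite{dekens} (see also \cite{mn,bmn}).

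These determinations of $V_R$ are all made at tree level. Ref.~\cite{st} points out that they apply at the left-right scale and neglects the running from there. It is not obvious that they survive radiative corrections. The heavy doublet couples to down-type quarks with strength $y_t/\cos2\beta$, and a single loop of it changes $m_b$ by a fraction of order
\begin{equation}\label{danger}
\frac{y_t^2}{16\pi^2}\,\frac{m_t}{m_b}\,\frac{\sin2\beta}{\cos^22\beta}\simeq0.25\,\frac{\sin2\beta}{\cos^22\beta}\ .
\end{equation}
The loop is sensitive to parity breaking, so it need not be hermitian.

A related question concerns the strong CP phase $\bar\theta$. For real vev's it vanishes at tree level, and the quark sector does not induce it at one loop \cite{ms,k10}. Leptonic phases can do so \cite{k14}. The contribution of the Cabibbo-Kobayashi-Maskawa (CKM) phase has been regarded as negligible \cite{k14,st20}, in part because this phase reaches the Higgs potential only at four loops \cite{gm}.

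In this paper we give what is, to our knowledge, the first determination of $V_R$ at one loop. We write the heavy-doublet loop as a sum over both doublets, which respects parity, minus a light-doublet term, which has the flavor structure of the SM. A cancelation of this type among the divergent parts was noted in Ref.~\cite{k10}. We apply it to the finite parts and obtain Eq.~(\ref{main}), which holds to all orders in $\epsilon$. We then calculate the two-loop CKM contribution to $\bar\theta$, Eq.~(\ref{theta2}). For this we match in the unbroken electroweak phase, as was done in Ref.~\cite{vdp} for the different left-right model with vector-like quarks.

The model is set up in Sec.~II. In Sec.~III we solve for $V_R$ at one loop. Sec.~IV gives the $W_R$ coupling and the corrected angles and phases. The strong CP phase and the neutron electric dipole moment (EDM) are treated in Sec.~V, and Sec.~VI contains a summary.

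\section{The Minimal Left-Right Symmetric Model}

The gauge group is $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, and the scalars are a bidoublet $\phi$ and two triplets $\Delta_{L,R}$. Only $\phi$ couples to quarks,
\begin{equation}
-\mathscr L_Y=\overline Q_L(h\phi+\tilde h\tilde\phi)Q_R+{\rm h.c.}\ ,\qquad
\langle\phi\rangle=v\,{\rm diag}(c_\beta,\ s_\beta e^{i\alpha})\ ,
\end{equation}
where $\tilde\phi=\tau_2\phi^*\tau_2$, $0\le\beta<\pi/4$, and $s_\beta,c_\beta,t_\beta$ denote the sine, cosine and tangent. Parity requires $h$ and $\tilde h$ to be hermitian. This is true of both the bare and the $\overline{\rm MS}$ couplings.

We work at leading order in $v/v_R$ and $v/M_H$, where $v_R=\langle\Delta_R^0\rangle$. The heavy fields can therefore be integrated out at $v=0$. Write $\phi=(\tilde\chi_1,\chi_2)$ in terms of two SM doublets, with $\tilde\chi=i\tau_2\chi^*$. The mass eigenstates are
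\begin{equation}
H_0=c_\beta\chi_1+s_\beta e^{-i\alpha}\chi_2\ ,\qquad H_1=c_\beta\chi_2-s_\beta e^{i\alpha}\chi_1\ .
\end{equation}
$H_0$ is the SM Higgs doublet, massless at this order, and $H_1$ has mass $M_H$. Their couplings are
\begin{equation}
-\mathscr L_Y=\sum_{a=0,1}\overline Q_L\big(U_a\tilde H_au_R+D_aH_ad_R\big)+{\rm h.c.}\ ,
\end{equation}
with
\begin{align}
U\equiv U_0&=c_\beta h+s_\beta e^{-i\alpha}\tilde h\ ,&
U_1&=c_\beta\tilde h-s_\beta e^{i\alpha}h=\frac{D-s_{2\beta}e^{i\alpha}U}{c_{2\beta}}\ ,\nonumber\\
D\equiv D_0&=c_\beta\tilde h+s_\beta e^{i\alpha}h\ ,&
D_1&=c_\beta h-s_\beta e^{-i\alpha}\tilde h=\frac{U-s_{2\beta}e^{-i\alpha}D}{c_{2\beta}}\ .\label{UD}
\end{align}
Substitution shows that, for any matrix $X$,
\begin{align}
\sum_aU_aXD_a&=\sum_aD_aXU_a=hX\tilde h+\tilde hXh\ ,\nonumber\\
\sum_aU_aU_a^\dagger&=\sum_aU_a^\dagger U_a=\sum_aD_aD_a^\dagger=\sum_aD_a^\dagger D_a=N\ ,\qquad N\equiv h^2+\tilde h^2\ .\label{complete}
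\end{align}

The hermiticity of $h$ and $\tilde h$ is equivalent to the relations \cite{st}
\begin{equation}\label{tree}
U-U^\dagger=i\epsilon\,(t_\beta e^{i\alpha}U-D)\ ,\qquad D-D^\dagger=i\epsilon\,(U-t_\beta e^{-i\alpha}D)\ .
\end{equation}
Let $U=L_uy_uR_u^\dagger$ and $D=L_dy_dR_d^\dagger$, with $y_{u,d}$ diagonal and positive. Then $V_L=L_u^\dagger L_d$ and $V_R=R_u^\dagger R_d$. We denote by
\begin{equation}
V_R^{(0)}(y_u,y_d,V_L;\beta,\alpha)
\end{equation}
the mixing matrix of an exact solution of Eq.~(\ref{tree}). Its branches are labeled by the signs of the quark masses, collected in diagonal matrices $S_u$ and $S_d$, and at $\epsilon=0$ it equals $S_uV_LS_d$. A common rescaling of $y_u$ and $y_d$ does not change it. Apart from an overall phase it depends on $\beta$ and $\alpha$ only through $\epsilon$.

\section{Right-Handed Quark Mixing Matrix at One Loop}

The measured masses and CKM matrix determine the $\overline{\rm MS}$ Yukawa matrices $Y_{u,d}(\mu)$ of the SM. We need the constraint that parity places on these. We match in $n$ dimensions and expand all diagrams in the external momenta, so that loops containing only light fields vanish. The quark fields are normalized by hermitian rescalings. $V_R(\mu)$ is defined by diagonalizing $Y_{u,d}(\mu)$ in the resulting basis, and its relation to the $W_R$ vertex is derived in Sec.~IV. Throughout,
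\begin{equation}
\kappa=\frac1{16\pi^2}\ ,\qquad L=\ln\frac{M_H^2}{\mu^2}\ ,\qquad P_0(k)=\frac1{k^2}\ ,\qquad P_1(k)=\frac1{k^2+M_H^2}\ ,
\end{equation}
and $\int_k$ is the Euclidean integral $\int d^nk/(2\pi)^n$.

\subsection{Heavy Higgs Loops}

Exchange of $H_1$ corrects the Yukawa vertex and the quark kinetic terms. Two standard integrals occur \cite{wright}. With the poles subtracted they are
\begin{equation}
B=\int_k\frac{P_1(k)}{k^2}=\kappa(1-L)\ ,\qquad B'=\frac4n\int_kP_1(k)^2=\kappa\Big(\frac12-L\Big)\ .
\end{equation}
In the vertex diagram for $d_R$, hypercharge forces the internal singlet to be $u_R$. The two quark propagators give $-1/k^2$ and the isospin contraction gives $-1$. The vertex correction $\Gamma_d$ and the kinetic terms $1+\delta_f$ are thus
\begin{equation}\label{oneloop}
\Gamma_d=B\,U_1U^\dagger D_1\ ,\qquad
\delta_Q=\frac{B'}2\big(U_1U_1^\dagger+D_1D_1^\dagger\big)\ ,\qquad
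\delta_d=B'D_1^\dagger D_1\ ,
\end{equation}
and $Y_d=D+\Gamma_d-\frac12\delta_QD-\frac12D\delta_d$. The up sector follows from $U_a\leftrightarrow D_a$. The $U^3$ term in $\Gamma_d$ is the origin of Eq.~(\ref{danger}).

We now eliminate $U_1$ and $D_1$ by means of Eq.~(\ref{complete}):
\begin{align}
Y_d={}&D+B\big(hU^\dagger\tilde h+\tilde hU^\dagger h\big)-\frac{B'}2\{N,D\}\nonumber\\
&+\Big[\frac{3B'}4DD^\dagger-\Big(B-\frac{B'}4\Big)UU^\dagger\Big]D\ .\label{split}
\end{align}
Since $U^\dagger=c_\beta h+s_\beta e^{i\alpha}\tilde h$, the first line equals $D'=c_\beta\tilde h'+s_\beta e^{i\alpha}h'$, where
\begin{equation}\label{hprime}
h'=h+B\{\tilde h^2,h\}-\frac{B'}2\{N,h\}\ ,\qquad
\tilde h'=\tilde h+B\{h^2,\tilde h\}-\frac{B'}2\{N,\tilde h\}\ .
\end{equation}
Both matrices are hermitian. In the up sector the corresponding line is $U'=c_\beta h'+s_\beta e^{-i\alpha}\tilde h'$, with the same $h'$ and $\tilde h'$. The pair $U',D'$ therefore obeys Eq.~(\ref{tree}) exactly.

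Only the second line of Eq.~(\ref{split}) can violate the parity relation. The coefficient $B-B'/4=\kappa(7/8-3L/4)$ vanishes at $L=7/6$, which is the scale
\begin{equation}\label{mustar}
\mu_*=e^{-7/12}M_H\simeq0.558\,M_H\ .
\end{equation}
With $\ell=\ln(\mu/\mu_*)$, Eq.~(\ref{split}) becomes
\begin{equation}\label{Yd}
Y_d=D'+\kappa\Big[\frac32\,\ell\,\big(DD^\dagger-UU^\dagger\big)-\frac12DD^\dagger\Big]D\ ,
\end{equation}
and similarly for $Y_u$. The coefficient of $\ell$ is the flavor-dependent part of the SM beta function, as it must be.

\subsection{Gauge, Scalar and Lepton Loops}

The remaining diagrams are linear in the quark Yukawa matrices, with flavor-independent coefficients. We use Landau gauge. A vertex diagram with a vector attached to the scalar line then vanishes at zero external momentum. There is no vertex diagram with a scalar self-coupling, because the triplets do not couple to quarks and there is no coupling of three doublets. Two classes are left.

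The first consists of scalar self-energies. These contain all the dependence on the Higgs potential and on the leptons, as well as closed quark loops. They rescale $H_0$ and mix it with $H_1$ by some complex amount $\gamma$. Up to a common real factor,
\begin{equation}
D\to D+\gamma D_1=a_1\tilde h+a_2h\ ,\qquad U\to U+\gamma^*U_1=a_1^*h+a_2^*\tilde h\ ,
\end{equation}
with $a_1=c_\beta-\gamma s_\beta e^{-i\alpha}$ and $a_2=s_\beta e^{i\alpha}+\gamma c_\beta$. A rephasing of $H_0$ makes $a_1$ real. The form of Eq.~(\ref{UD}) is then restored with renormalized angles,
\begin{equation}
\tan\hat\beta\;e^{i\hat\alpha}=a_2/a_1\ ,\qquad \hat\epsilon=\sin\hat\alpha\tan2\hat\beta\ .
\end{equation}
The vacuum angles are free parameters, so the value of $\gamma$ is not needed.

The second class has a heavy vector attached to quark lines only. It multiplies $U$ and $D$ by real factors $r_u$ and $r_d$. The $W_R$ self-energy is the same for $u_R$ and $d_R$, so only $Z_R$ affects their ratio. Let $g$ be the $SU(2)_R$ coupling, $g_Y$ the hypercharge coupling and $w=g_Y^2/g^2$. The $Z_R$ couples with strength $g/\sqrt{1-w}$ to the charges
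\begin{equation}
q_Q=-\frac w6\ ,\qquad q_u=\frac12-\frac{2w}3\ ,\qquad q_d=-\frac12+\frac w3\ .
\end{equation}
Put $L_Z=\ln(M_{Z_R}^2/\mu^2)$. Apart from couplings, the vertex integral is $(n-1)\int_k[k^2(k^2+M_{Z_R}^2)]^{-1}=\kappa(1-3L_Z)$. The kinetic correction is the Feynman-gauge value $\kappa(-\frac12-L_Z)$ minus the longitudinal part $\kappa(1-L_Z)$, that is $-3\kappa/2$. Hence $Z_R$ contributes to $r_f$ the amount
\begin{equation}
\frac{\kappa g^2}{1-w}\Big[q_Qq_f(1-3L_Z)+\frac34\big(q_Q^2+q_f^2\big)\Big]\ .
\end{equation}
Using $q_u-q_d=1-w$ and $q_u+q_d=2q_Q$, we find
\begin{equation}\label{r}
\frac{r_u}{r_d}=1+\kappa g_Y^2\Big(\ln\frac{M_{Z_R}}\mu-\frac5{12}\Big)\ .
\end{equation}
The logarithm agrees with the hypercharge term $(-\frac{17}{12}+\frac5{12})\kappa g_Y^2$ in the SM running of $y_u/y_d$.

\subsection{The Solution}

Let $\hat U$ and $\hat D$ be the matrices (\ref{UD}) built from $h',\tilde h'$ and $\hat\beta,\hat\alpha$. They satisfy Eq.~(\ref{tree}) with the renormalized angles. Collecting all contributions at $\mu=\mu_*$ gives
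\begin{equation}\label{Ystar}
Y_u=r_u\Big(1-\frac\kappa2\hat U\hat U^\dagger\Big)\hat U\ ,\qquad
Y_d=r_d\Big(1-\frac\kappa2\hat D\hat D^\dagger\Big)\hat D\ .
\end{equation}
The prefactors change the singular values but not the diagonalizing matrices. Thus $Y_{u,d}(\mu_*)$ and $\hat U,\hat D$ have the same $V_L$ and the same $V_R$. Solving for the singular values of $\hat U,\hat D$ and dropping a common factor, we arrive at
\begin{equation}\label{main}
V_R(\mu_*)=V_R^{(0)}\big(\hat y_u,\hat y_d,V_L(\mu_*);\hat\beta,\hat\alpha\big)\ ,
\end{equation}
where
\begin{align}
\hat y_{u_i}&=y_{u_i}\Big(1+\frac\kappa2y_{u_i}^2\Big)\ ,\nonumber\\
\hat y_{d_i}&=y_{d_i}\Big(1+\frac\kappa2y_{d_i}^2\Big)\Big[1+\kappa g_Y^2\Big(\ln\frac{M_{Z_R}}{\mu_*}-\frac5{12}\Big)\Big]\ ,\label{yhat}
\end{align}
and $y_{u_i},y_{d_i}$ are the SM running couplings at $\mu_*$. This is the complete one-loop result.

Several features of the solution deserve comment. First, we made no expansion in $\epsilon$, $\tan\beta$, mass ratios or mixing angles, and the result holds on every sign branch. The formulas of Refs.~\cite{zajm,st} become one-loop formulas on substituting Eq.~(\ref{yhat}).

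Second, the large corrections of Eq.~(\ref{danger}) are present in the mass matrices, but they only renormalize the unmeasured $h$ and $\tilde h$. Neither $\mu_*$ nor $\hat y$ depends on $\beta$ or, at fixed $M_H$, on the scalar self-couplings.

Third, the scale at which the tree-level relation holds is set by $M_H$. The gauge boson masses enter only through the per-mille factor (\ref{r}).

\section{Right-Handed Charged Current}

\subsection{The $W_R$ Vertex}

We write the coupling at momenta small compared with $M_H$ as $-(g_R/\sqrt2)\,\bar u_R\gamma^\mu\mathcal G\,d_RW^+_{R\mu}$. Gauge loops are flavor universal and are absorbed in $g_R$. In the Yukawa loop the internal quark is left-handed, so $W_R$ attaches to the scalar line. There it connects $\tilde\chi_1$ with $\chi_2$ and $\tilde\chi_2$ with $\chi_1$. In the basis $H_a$ this coupling is
\begin{equation}
G=\begin{pmatrix}s_{2\beta}e^{-i\alpha}&c_{2\beta}\\ c_{2\beta}&-s_{2\beta}e^{i\alpha}\end{pmatrix}\ ,\qquad\sum_bG_{ab}D_b=U_a\ .
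\end{equation}
Including the quark normalization, the correction to the vertex is
\begin{equation}
X=\sum_{a,b}G_{ab}F_{ab}\,U_a^\dagger D_b-\frac12(\delta_u+\delta_d)\ ,\qquad F_{ab}=\frac4n\int_kP_aP_b\ .
\end{equation}
For degenerate doublets the two terms would cancel, as the Ward identity requires. Here $F_{00}=0$, $F_{11}=B'$ and $F_{01}=F_{10}=B'+\kappa$. We use $\sum_{a,b}G_{ab}U_a^\dagger D_b=N$, Eq.~(\ref{complete}), and Eq.~(\ref{UD}) for the terms with $a\ne b$. This gives
\begin{equation}
X=\Big(\frac{B'}2+\kappa\Big)\big(U^\dagger U+D^\dagger D-2s_{2\beta}e^{-i\alpha}U^\dagger D\big)\ .
\end{equation}
In the quark mass basis, the $\overline{\rm MS}$ coupling is therefore
\begin{equation}\label{G}
\mathcal G(\mu)=V_R+\kappa\Big(\frac23+\ell\Big)\big(y_u^2V_R+V_Ry_d^2-2s_{2\beta}e^{-i\alpha}y_uV_Ly_d\big)\ .
\end{equation}
All powers of $1/c_{2\beta}$ have again canceled. At $\mu_*$ the main effect is to multiply the top row of $V_R$ by $1+\frac23\kappa y_t^2\simeq1.002$.

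\subsection{Mixing Angles and Phases}

Consider first $\hat\epsilon=0$, where the tree-level prediction is $V_R=S_uV_LS_d$. Let $u_i$ and $d_j$ be the Yukawa eigenvalues including their signs. Up to real factors, Eq.~(\ref{Yd}) gives $Y_d-Y_d^\dagger=\frac32\kappa\ell\,[D,U^2]$. Put $R_d=L_d(1+\Omega_d)S_d$ with $\Omega_d$ anti-hermitian. Then $L_d^\dagger(Y_d-Y_d^\dagger)L_d$ has elements $-(d_j+d_k)(\Omega_d)_{jk}$. Treating the up sector in the same way, we obtain
\begin{align}
V_R(\mu)&=S_u\big(V_L+V_L\Omega_d-\Omega_uV_L\big)S_d\ ,\nonumber\\
(\Omega_d)_{jk}&=-\frac32\kappa\ell\,\frac{d_j-d_k}{d_j+d_k}\,(V_L^\dagger y_u^2V_L)_{jk}\ ,\nonumber\\
(\Omega_u)_{jk}&=-\frac32\kappa\ell\,\frac{u_j-u_k}{u_j+u_k}\,(V_Ly_d^2V_L^\dagger)_{jk}\ ,\label{Omega}
\end{align}
with $V_L=V_L(\mu)$.

For the physical hierarchy only the top term matters, and the logarithm can be summed with the known SM evolution \cite{run}. Define
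\begin{equation}
z=\exp\Big[\frac32\kappa\int_{m_t}^{\mu_*}y_t^2\,d\ln\mu\Big]\ .
\end{equation}
Between $m_t$ and $\mu_*$, the Wolfenstein parameter $A$ and the ratio $y_t/y_c$ grow by the factor $z$. The ratios $y_b/y_{s,d}$ fall by the same factor, while $\lambda,\rho,\eta$ and the right-handed angles stay fixed. Hence
\begin{equation}\label{angles}
\frac{\theta^R_{23}}{\theta^L_{23}(m_t)}\simeq\frac{\theta^R_{13}}{\theta^L_{13}(m_t)}\simeq z\ ,\qquad\theta_{12}^R\simeq\theta_{12}^L\ .
\end{equation}
The logarithm in $z$ is ordinary SM running. The content of Sec.~III is that this running stops at $\mu_*$ and that no other one-loop term accompanies it.

For an estimate we interpolate between $y_t^2\simeq0.88$, $0.74$, $0.61$ and $0.51$ at $\mu=0.16$, $1$, $10$ and $100$ TeV. This gives $z\simeq1.031$ for $M_H=25$ TeV and $z\simeq1.039$ for $M_H=100$ TeV.

The tree-level differences at $\epsilon\ne0$ are \cite{st}
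\begin{equation}
\begin{pmatrix}\theta_{23}^R-\theta_{23}^L\\ \theta_{13}^R-\theta_{13}^L\end{pmatrix}\simeq
-\epsilon\,\frac{m_tm_s}{m_b^2}\,\sin\theta_{12}\sin\delta\begin{pmatrix}\sin\theta_{13}\\ \sin\theta_{23}\end{pmatrix}\ ,
\end{equation}
up to a convention-dependent sign. At the largest allowed value, $|\epsilon|\simeq2m_b/m_t$, they reach $3\times10^{-5}$ and $3\times10^{-4}$. The radiative shift of $\theta_{23}$ is $(1.3\text{--}1.6)\times10^{-3}$, so it dominates for every $\epsilon$. For $\theta_{13}$ the two effects are comparable.

The phases are corrected in the same manner. Let $p=\hat\epsilon\,\hat y_t/(2\hat y_b)$, which replaces the parameter $r\sin\alpha$ of Ref.~\cite{zajm}, and let $s_q$ be the mass signs. At the leading order in $\lambda$ and $\tan\beta$ used there, the three new phases of $V_R$ become
\begin{align}
\sin\theta_1&=-s_d\,p\,\frac{y_b}{y_d}\lambda^2\Big[s_c\frac{y_c}{y_t}\frac{1-\kappa y_t^2/2}{z^2}+s_t\,zA^2\lambda^4\big((1-\rho)^2+\eta^2\big)\Big]\ ,\nonumber\\
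\sin\theta_2&=-s_s\,p\,\frac{y_b}{y_s}\Big[s_c\frac{y_c}{y_t}\frac{1-\kappa y_t^2/2}{z^2}+s_t\,zA^2\lambda^4\Big]\ ,\nonumber\\
\sin\theta_3&=-s_bs_t\,p\ ,\label{phases}
\end{align}
with the ratios of couplings and $A$ taken at $m_t$. The balance between the top and charm terms changes by $z^3-1\simeq10$--$12\%$. The phases thus depend on the scale at which the mass ratios are evaluated, and Eq.~(\ref{mustar}) fixes that scale.

\section{Strong CP Phase and Neutron EDM}

The physical angle is $\bar\theta=\theta+\arg\det(Y_uY_d)$. Parity allows $\theta=0$ or $\pi$, and we choose the value for which $\bar\theta=0$ at tree level when $\epsilon=0$.

\subsection{One-Loop Order}

The prefactors in Eq.~(\ref{Ystar}) have positive determinants, so $\arg\det(Y_uY_d)=\arg\det(\hat U\hat D)$. There is no direct correction to $\theta$ at this order, since it would multiply the real traces ${\rm Tr}\,U_1U_1^\dagger$ and ${\rm Tr}\,D_1D_1^\dagger$. The tree-level formula \cite{st,tello} therefore carries over:
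\begin{equation}\label{theta1}
\bar\theta=C\hat\epsilon+{\cal O}(\hat\epsilon^2)\ ,\qquad
C=\frac12\sum_{i,j}|V_{Lij}|^2\Big(\frac{\hat u_i}{\hat d_j}-\frac{\hat d_j}{\hat u_i}\Big)\ ,
\end{equation}
where $\hat u_i,\hat d_j$ are the couplings (\ref{yhat}) with signs.

The leptonic loop of Ref.~\cite{k14} is contained in $\hat\epsilon$, the same parameter that controls $V_R$. If that loop is canceled against a tree-level phase to keep $\bar\theta$ small, the new phases in $V_R$ cancel with it. The vanishing of these phases, on which the axionless limits on $M_{W_R}$ rest \cite{mn,dekens}, thus persists at one loop.

\subsection{Two-Loop CKM Contribution}

To isolate the CKM effect, we take the Higgs potential, the vev's and the lepton couplings to be real. All $U_a$ and $D_a$ are then hermitian. With $\sigma=s_{2\beta}\cos\alpha=\pm s_{2\beta}$ and $c=c_{2\beta}$,
\begin{equation}
U_1=\frac{D-\sigma U}c\ ,\qquad D_1=\frac{U-\sigma D}c\ ,\qquad\sigma^2+c^2=1\ .
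\end{equation}
We use bare couplings, so no counterterm diagrams are needed. Hermitian field rescalings do not change $\arg\det Y_d$. Neither do the SM counterterms, for which ${\rm Tr}(Y_d^{-1}\delta Y_d)$ is real through two loops. The down-sector contribution is therefore
\begin{equation}\label{expand}
\bar\theta_d={\rm Im\,Tr}\Big[D^{-1}\Gamma^{(1)}+D^{-1}\Gamma^{(2)}-\frac12\big(D^{-1}\Gamma^{(1)}\big)^2\Big]\ ,
\end{equation}
where $\Gamma^{(1,2)}$ are the one- and two-loop vertices, including $H_0$--$H_1$ mixing.

We first identify the terms that can be complex. The trace of a product of at most five factors $U$ and $D$ is real, because every such product is a cyclic permutation of its reverse. Closed quark loops are therefore real at this order. They induce neither a phase in the potential nor a direct $G\tilde G$ term. Each $\Gamma$ is thus a real combination of products $W$ of one, three or five factors $U,D$.

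If $W$ begins or ends with $D$, then ${\rm Tr}(D^{-1}W)$ reduces to a trace of at most four factors and is real. It is also real if $W$ is hermitian, which covers $U$, $U^3$ and $UDU$. Only products $UxU$, with $x$ a product of three factors, remain. Define $f(x)={\rm Im\,Tr}(D^{-1}UxU)$ and extend it linearly. It changes sign when $x$ is reversed, so its only nonzero values on such products are
\begin{equation}
f(UUD)=-f(DUU)\equiv I_1\ ,\qquad f(UDD)=-f(DDU)\equiv I_2\ .
\end{equation}

The last term of Eq.~(\ref{expand}) is real as well. By Sec.~III, $D^{-1}\Gamma^{(1)}$ is a real combination of
\begin{equation}
1,\quad D^{-1}U,\quad U^2,\quad UD,\quad D^{-1}U^3,\quad D^{-1}U^2D\ .
\end{equation}
The trace of any product of two of these reduces to ${\rm Tr}(XY)$ or ${\rm Tr}(AXAY)$ with hermitian $A,X,Y$, and both are real.

Hence only two-loop diagrams with five Yukawa vertices on the open quark line contribute. Diagrams with gauge or scalar self-couplings have at most three. Number the vertices from $\overline Q_L$ to $d_R$. In an irreducible diagram the external $H_0$ is at position 2, 3 or 4, and the other four vertices are joined in pairs. There are six such diagrams, listed in Table~\ref{diagrams}. Hypercharge fixes the type of the internal singlets. The isospin factors follow from $\langle H_iH_j^*\rangle\propto\delta_{ij}$ and $\langle\tilde H_iH_j\rangle\propto\varepsilon_{ij}$. Rows 1, 3 and 4 can also be read off by inserting the one-loop vertex and self-energies into $\Gamma_d$.

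\begin{table}[hbt]
\begin{tabular}{|c|c|c|c|c|}
\hline
Row&$H_0$ at&Pairs&Flavor and isospin factor&Kernel\\
\hline\hline
1&3&(15)(24)&$U_aU_bDD_bD_a$&$K_1=1/[k^2(k+l)^2]$\\
2&3&(14)(25)&$D_aD_bDD_aD_b$&$K_2=k\cdot l/[k^2l^2(k+l)^2]$\\
3&2&(15)(34)&$-U_aU(U_b^2+D_b^2)D_a$&$K_3=k\cdot(k+l)/[k^4(k+l)^2]$\\
4&4&(15)(23)&$-2U_aU_b^2UD_a$&$K_3$\\
5&2&(14)(35)&$U_aUU_bU_aD_b$&$K_4=l\cdot(k+l)/[k^2l^2(k+l)^2]$\\
6&4&(25)(13)&$D_bD_aU_bUD_a$&$K_4$\\
\hline
\end{tabular}
\caption{Two-loop vertex diagrams with five Yukawa couplings on the open quark line. The first pair is joined by $H_a$ with momentum $k$ and the second by $H_b$ with momentum $l$. Each flavor factor multiplies $T_i^{ab}=\int_k\int_lP_a(k)P_b(l)K_i$, and $a,b$ are summed.}\label{diagrams}
\end{table}

The first and last factors in each row must supply a $U$. In row 2 this forces $a=b=1$. The product is then hermitian and does not contribute.

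Row 5 requires $b=1$, and its $a=0$ term contains $f(UU_1U)=0$. Row 6 requires $a=b=1$. We have
\begin{equation}
f(UU_1^2)=\frac{I_2-\sigma I_1}{c^2}\ ,\qquad f(D_1U_1U)=\frac{\sigma(I_2-\sigma I_1)}{c^2}\ .
\end{equation}
The two rows therefore give $[-\sigma f(UU_1^2)+f(D_1U_1U)]\,T_4^{11}/c^2=0$.

Rows 1, 3 and 4 require $a=1$, and the outer factors supply $-\sigma/c^2$. For row 1,
\begin{equation}
f(UDD)=I_2\ ,\qquad f(U_1DD_1)=\frac{\sigma^2-1}{c^2}I_2=-I_2\ .
\end{equation}
Rows 3 and 4 contain $x_b=U(U_b^2+D_b^2)+2U_b^2U$, for which $f(x_0)=I_2$ and
\begin{equation}
f(x_1)=\frac{(I_2-\sigma I_1)+(\sigma^2I_2-\sigma I_1)-2(I_2-\sigma I_1)}{c^2}=-I_2\ .
\end{equation}
The invariant $I_1$ has canceled, and we are left with
\begin{align}
\bar\theta_d&=\frac\sigma{c^2}I_2\big[(T_3^{10}-T_3^{11})-(T_1^{10}-T_1^{11})\big]\nonumber\\
&=\frac\sigma{c^2}I_2\int_k\int_lP_1(k)\big[P_0(l)-P_1(l)\big]\frac{k\cdot l}{k^4(k+l)^2}\ .\label{int}
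\end{align}
This expression passes two checks. It vanishes for degenerate doublets, as parity demands. It is also finite, although the separate diagrams are not.

We can therefore set $n=4$. Let $x=k^2/M_H^2$ and $x'=l^2/M_H^2$. The angular average of $1/(k+l)^2$ is $1/\max(k^2,l^2)$, so that of $k\cdot l/(k+l)^2$ is $-\min(x,x')/[2\max(x,x')]$. The integral in Eq.~(\ref{int}) is then $-\kappa^2/2$ times
\begin{align}
\int_0^\infty\!\!\int_0^\infty\frac{dx\,dx'}{x(1+x)(1+x')}\frac{\min(x,x')}{\max(x,x')}
&=\int_0^\infty\!dx\Big[\frac{\ln(1+x)}{x(1+x)}+\frac{x-\ln(1+x)}{x^2(1+x)}\Big]\nonumber\\
&=\frac{\pi^2}6+\Big(\frac{\pi^2}6-1\Big)\ .
\end{align}
The up sector gives the same result with $I_2$ replaced by $I_2'={\rm Im\,Tr}(U^{-1}D^2U^2D)$.

The traces can be expressed through the Jarlskog invariant $J$ \cite{jarlskog}, defined by ${\rm Im}(V_{ia}V_{jb}V_{ib}^*V_{ja}^*)=J\sum_{m,m'}\varepsilon_{ijm}\varepsilon_{abm'}$ for $V=V_L$. For any functions of $U$ and $D$,
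\begin{equation}
{\rm Im\,Tr}\big[g_1(U)f_1(D)g_2(U)f_2(D)\big]=J\det[1,g_1,g_2]\,\det[1,f_1,f_2]\ ,
\end{equation}
where the rows of each determinant list the values at the three eigenvalues. Define $\Delta_u=(u_2-u_1)(u_3-u_1)(u_3-u_2)$, and $\Delta_d$ likewise. Then
\begin{equation}
I_1=-J\Delta_u\Delta_d\frac{{\rm Tr}\,U}{\det D}\ ,\qquad
I_2=-J\Delta_u\Delta_d\frac{{\rm Tr}\,D}{\det D}\ ,\qquad
I_2'=J\Delta_u\Delta_d\frac{{\rm Tr}\,U}{\det U}\ .
\end{equation}
The complete two-loop result is
\begin{equation}\label{theta2}
\bar\theta_{\rm CKM}=\frac{\pi^2/3-1}{2\,(16\pi^2)^2}\;\frac{\sin2\beta\cos\alpha}{\cos^22\beta}\;J\Delta_u\Delta_d\left(\frac{{\rm Tr}\,D}{\det D}-\frac{{\rm Tr}\,U}{\det U}\right)\ ,
\end{equation}
with $\cos\alpha=\pm1$ and the couplings evaluated near $M_H$.

Equation (\ref{theta2}) contains no inverse power of $M_H$ or $v_R$, so it does not decouple. It is a finite correction to the Yukawa vertex and does not pass through the Higgs potential. This explains why it is not seen in an argument based on Ref.~\cite{gm}.

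\subsection{Neutron EDM}

We use rounded SM couplings at 10 TeV (see, e.g., Ref.~\cite{am}):
\begin{align}
(y_u,y_c,y_t)&=(5.6\times10^{-6},\ 2.8\times10^{-3},\ 0.78)\ ,\nonumber\\
(y_d,y_s,y_b)&=(1.2\times10^{-5},\ 2.4\times10^{-4},\ 1.2\times10^{-2})\ ,
\end{align}
and $J=3.3\times10^{-5}$. Here $y_u$ and $y_d$ refer to the first generation. The mass hierarchy reduces Eq.~(\ref{theta2}) to
\begin{align}
\bar\theta_{\rm CKM}&\simeq4.6\times10^{-5}\,\frac\sigma{c^2}\,s_cJy_t^2y_cy_b^2\Big(1-s_ds_s\frac{y_d}{y_s}\Big)\Big(\frac{s_d}{y_d}-\frac{s_us_cs_s\,y_s}{y_uy_c}\Big)\nonumber\\
&\simeq\frac\sigma{c^2}\,s_c\,(1-0.05\,s_ds_s)\,(3.1\,s_d-0.57\,s_us_cs_s)\times10^{-11}\ .
\end{align}
No choice of signs makes it vanish. Over all branches,
\begin{equation}\label{range}
|\bar\theta_{\rm CKM}|\simeq(2.4\text{--}3.9)\times10^{-11}\,\frac{\sin2\beta}{\cos^22\beta}\ .
\end{equation}
For comparison, estimates of the finite CKM contribution in the SM range from $10^{-19}$ to $10^{-16}$ \cite{eg}.

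With the lattice value $|d_n|\simeq1.5\times10^{-16}\,|\bar\theta|\ e\,$cm \cite{lattice}, Eq.~(\ref{range}) corresponds to
\begin{equation}
|d_n|\simeq(4\text{--}6)\times10^{-27}\,\frac{\sin2\beta}{\cos^22\beta}\ e\,{\rm cm}\ .
\end{equation}
For $\tan\beta=0.2$ this is about $2\times10^{-27}\,e\,$cm. It lies below the limit $1.8\times10^{-26}\,e\,$cm \cite{abel} and above the n2EDM design sensitivity of $10^{-27}\,e\,$cm \cite{n2edm}. For $\tan\beta=m_b/m_t$, the value favored in Ref.~\cite{zajm}, $|\bar\theta_{\rm CKM}|\simeq10^{-12}$.

Two qualifications apply. A small phase in the Higgs potential adds the term $C\hat\epsilon$ of Eq.~(\ref{theta1}), which can be tuned against Eq.~(\ref{theta2}). Our result is thus the value of $\bar\theta$ for a real potential and real lepton couplings, and not an absolute lower bound.

In addition, $|I_1/I_2|\simeq y_t/y_b$, and we know of no reason for $I_1$ to cancel at three loops. Since $\kappa y_t/y_b\simeq0.4$, power counting suggests three-loop corrections of relative size $0.4\,y_t^2|\sigma|/c^2$ from the Yukawa couplings. A quartic coupling $\lambda_i$ could give $0.4\,\lambda_ic^2/|\sigma|$, and there are gauge terms as well. We have not calculated these. The two-loop term should be numerically dominant for moderate $\tan\beta$ and weak scalar couplings. Elsewhere it indicates only the order of magnitude.

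\section{Conclusion}

We have carried the determination of right-handed quark mixing in the minimal LRSM to one loop. The exact tree-level solution remains valid, for all $\epsilon$ and $\tan\beta$, provided it is evaluated at $\mu_*=e^{-7/12}M_H$ with the couplings of Eq.~(\ref{yhat}) and renormalized vacuum angles. Equation (\ref{G}) converts it into the $W_R$ coupling. We have also found that the CKM phase generates $\bar\theta$ at two loops, at a level relevant to neutron EDM searches. The results are collected in Table~\ref{summary}.

\begin{table}[hbt]
\begin{tabular}{|c||c|c|}
\hline
&Tree level \cite{zajm,st}&Radiative correction\\
\hline\hline
$V_R$&$V_R^{(0)}$&Eqs.~(\ref{main}) and (\ref{yhat})\\
\hline
$|\theta_{23}^R-\theta_{23}^L(m_t)|$&$\lesssim3\times10^{-5}$&$(1.3\text{--}1.6)\times10^{-3}$\\
\hline
$|\theta_{13}^R-\theta_{13}^L(m_t)|$&$\lesssim3\times10^{-4}$&$(1.1\text{--}1.4)\times10^{-4}$\\
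\hline
Top/charm ratio in $\theta_{1,2}$&scale not fixed&$+(10\text{--}12)\%$ relative to $\mu=m_t$\\
\hline
$|\bar\theta|$ for real vev's&$0$&$(2.4\text{--}3.9)\times10^{-11}\,s_{2\beta}/c_{2\beta}^2$\\
\hline
\end{tabular}
\caption{Radiative corrections compared with the tree-level predictions. The ranges for the angles and phases correspond to $M_H=25$--$100$ TeV. The range for $\bar\theta$ covers all sign branches at two loops.}\label{summary}
\end{table}

We have not repeated the global fits, and we claim no new numerical limit on $M_{W_R}$ or $M_H$. Our results supply the one-loop mixing matrix for such a fit and show that the tree-level structure used so far is stable. The three-loop terms proportional to $I_1$ are the main remaining uncertainty in the CKM-induced strong CP phase.

\end{document}
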